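\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}

\title{Target Mass Corrections and Relations Between Structure Functions\\
for Arbitrary Spin and Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The target mass corrections are obtained in closed form for all neutral and charged current structure functions of a target of arbitrary spin, for operators of any twist and to all orders in the coupling constant. The operators fall into three classes, and the complete set of relations obeyed by each class is derived. For the nucleon, the three relations found by Bl\"umlein and Tkabladze at twist 3 in lowest order are shown to hold to all orders and for every odd twist. The Wandzura--Wilczek and Bl\"umlein--Kochelev relations hold for every even twist. New relations are given for the twist--3 and gluon transversity contributions on targets of spin one and higher. The classes are separated from given structure functions by explicit integrals, exactly in $M^2/Q^2$.
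\end{abstract}

\section{INTRODUCTION}

Spin dependent deep inelastic scattering is largely measured at values of $Q^2$ comparable to the squared target mass $M^2$. This will also be true of the coming experiments on tensor polarized deuterons. Operator matrix elements can be extracted from such data only if the kinematic dependence on $M^2/Q^2$ is known for every operator that contributes.

For unpolarized scattering at twist 2 this dependence was found by Nachtmann \cite{N} and by Georgi and Politzer \cite{GP}. The structure functions $g_1$ and $g_2$ were treated in Refs.~\cite{W,MU,PR}. Bl\"umlein and Tkabladze \cite{BT1,BT2} resummed the corrections to all five polarized nucleon structure functions at twist 2 and 3, in lowest order in $\alpha_s$. They found that the Wandzura--Wilczek (WW) \cite{WW} and Bl\"umlein--Kochelev \cite{BK} relations survive, and they obtained three relations between the twist--3 parts. At twist 2 the WW relation is known to hold to all orders, because the relevant Lorentz structure is unique \cite{BKM}.

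Less is known for higher spin \cite{HJM,JM}. Detmold \cite{D} computed the corrections to the electromagnetic spin--one functions $b_{1,\dots,4}$ for the symmetric twist--2 operators and found two WW--type relations. He left the extension to higher spin and to parity violation for future work. The twist--3 tensor polarized distribution has been analyzed without the trace terms \cite{KS}. Recently Pascalutsa and Vanderhaeghen \cite{PV} derived a sum rule for $b_2-3b_4$, verified it in Detmold's sector, and asked whether it persists at higher twist.

Here we treat any target spin, any twist and any order in $\alpha_s$, for all electroweak currents. Our first goal is the resummed form of the structure functions, Eqs.~(\ref{k0})--(\ref{k2}) and (\ref{master}). The second is the set of all relations which Lorentz covariance imposes on them, Eqs.~(\ref{r0})--(\ref{r2}). The third is to separate the contributions of the different operator classes from given structure functions.

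As in Refs.~\cite{N,W,MU} we use irreducible representations of the Lorentz group, and as in Refs.~\cite{GP,BT1} we write the expansion coefficients as moments of a function. The uniqueness argument of Ref.~\cite{BKM} is extended to all representations. We then regard the hadronic tensor as a field on the hyperboloid $q^2=-Q^2$ and apply the scalar--vector--tensor decomposition known from general relativity \cite{GR}. No trace subtraction has to be carried out explicitly.

\section{RESUMMED EXPRESSIONS FOR ARBITRARY SPIN AND TWIST}

In the target rest frame we write $q=Q\,(z,\rho\,\boldsymbol\omega)$ with a unit vector $\boldsymbol\omega$, and
\begin{equation}
z=\frac{Q}{2Mx}=\frac1\gamma=\sinh\eta,\quad \rho=\cosh\eta,\quad
r=\frac\rho z=\sqrt{1+\gamma^2},\quad
\xi=\frac{2x}{1+r}=\frac QM e^{-\eta}.
\end{equation}
A prime denotes $\partial/\partial z$ at fixed $Q$, and $\theta=z\partial_z=-x\partial_x$.

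For massless leptons only the part of the hadronic tensor orthogonal to $q$ contributes. We always mean this projection, so the currents need not be conserved. It decomposes as
\begin{equation}
W_{\mu\nu}=h_{\mu\nu}S+i\varepsilon_{\mu\nu\lambda\sigma}\frac{q^\lambda}{Q}V^\sigma+U_{\mu\nu},
\qquad h_{\mu\nu}=-g_{\mu\nu}+\frac{q_\mu q_\nu}{q^2},
\label{W}
\end{equation}
where $V$ and $U$ are orthogonal to $q$, and $U$ is symmetric and traceless. Thus $S$, $V$ and $U$ are tensor fields of rank $K=0,1,2$ on the unit hyperboloid swept out by $q/Q$. Its metric is $h=-d\eta^2+\rho^2d\boldsymbol\omega^2$. We use the frame $e_0=(\rho,z\boldsymbol\omega)$, $e_a=(0,\mathbf e_a)$, with orthonormal $\mathbf e_{1,2}\perp\boldsymbol\omega$. The forward Compton amplitude $T_{\mu\nu}$, with $W=\mathrm{Im}\,T/2\pi$, is decomposed in the same way.

The density matrix of a spin--$J$ target consists of multipoles of rank $L=0,\dots,2J$. Contracting the rank--$L$ polarization tensor with $\boldsymbol\omega$ gives a spherical harmonic $Y(\boldsymbol\omega)$. Let $D_a$ be the covariant derivative on the unit sphere, $\Lambda=L(L+1)$, and $Y_{ab}=D_aD_bY+\frac12\Lambda\delta_{ab}Y$. Rotational invariance gives, for each $L$,
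\begin{gather}
S=\sigma Y,\qquad V_0=v_0Y,\qquad V_a=v_1D_aY,\nonumber\\
U_{00}=2u_0Y,\qquad U_{0a}=u_1D_aY,\qquad U_{ab}=u_0\delta_{ab}Y+u_2Y_{ab}.
\label{comp}
\end{gather}
The partners of $D_aY$ and $Y_{ab}$ formed with $\epsilon_{ab}$ are excluded by time reversal invariance, and they decouple from all equations below. The subscript of $v$ and $u$ is the helicity flip, which cannot exceed $L$. There are three structure functions for $L=0$, five for $L=1$ and six for each $L\ge2$.

The covariant derivative of a vector field on the hyperboloid has the frame components
\begin{gather*}
\nabla_0A_0=\rho A_0',\qquad \nabla_0A_a=\rho A_a',\\
\nabla_aA_0=(D_aA_0-zA_a)/\rho,\qquad
\nabla_aA_b=(D_aA_b-z\delta_{ab}A_0)/\rho .
\end{gather*}
Write $A_0=a_0Y$, $A_a=a_1D_aY$, and let $[\cdots]$ denote the symmetric traceless part of a tensor. With $D_aD_aY=-\Lambda Y$ and $D_aY_{ab}=-\frac12(\Lambda-2)D_bY$ one finds
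\begin{align}
A=\nabla(\phi Y):\quad& a_0=\rho\phi',\qquad a_1=\phi/\rho,\label{grad}\\
\nabla\!\cdot\! A=-Y\,\mathcal DA:\quad& \mathcal DA=\{(\rho^2a_0)'+\Lambda a_1\}/\rho,\label{div}\\
U=[\nabla A]:\quad& 3u_0=\rho^2(a_0/\rho)'-\Lambda a_1/(2\rho),\nonumber\\
&2u_1=\rho^2(a_1/\rho)'+a_0/\rho,\qquad u_2=a_1/\rho,\label{sym}\\
A=\nabla\!\cdot\! U:\quad& -\rho^2a_0=2(\rho^3u_0)'+\Lambda\rho u_1,\nonumber\\
&-\rho^2a_1=(\rho^3u_1)'-\rho u_0+\tfrac12(\Lambda-2)\rho u_2 .\label{divU}
\end{align}

We now expand $T_{\mu\nu}$ in renormalized local operators $O$, each in an irreducible representation $(j_1,j_2)$ of the Lorentz group. We call $n=j_1+j_2$ the spin and $k=|j_1-j_2|$ the \emph{class} of $O$. The twist is $d-n$, where $d$ is the canonical dimension. The operator is a traceless tensor whose Young diagram has rows of length $n$ and $k$, or for $k>0$ the (anti)self--dual half of such a tensor. The field
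\begin{equation}
E_{\alpha_1\dots\alpha_k}(q)=\langle O_{\mu_1\dots\mu_n;\alpha_1\dots\alpha_k}\rangle\,
q^{\mu_1}\cdots q^{\mu_n}/Q^n
\end{equation}
is symmetric and traceless. It is orthogonal to $q$ by the Young symmetry.

The Wilson coefficient of $O$ in the rank--$K$ part of $T$ is a Lorentz covariant function of $q$. The hyperboloid is a single orbit, so the coefficient is fixed by its value at one point. There it must intertwine the action of the little group $SO(2,1)$. Under this group $(j_1,j_2)$ reduces to $j_1\otimes j_2$, which contains each of the ranks $k,k+1,\dots,n$ once. By Schur's lemma there is exactly one covariant structure if $k\le K\le n$, and none otherwise. The coupling constant and the quark masses can only enter the number which multiplies this structure.

It follows that operators with $k>2$ do not contribute. It also follows that $\nabla\!\cdot\!E=0$ for $k=1,2$, because the divergence would be a covariant structure of rank $k-1$. Finally, the unique structures are
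\begin{equation}
\begin{array}{llll}
k=0:& S\propto E,& V\propto\nabla E,& U\propto[\nabla\nabla E],\\
k=1:& S=0,& V\propto E,& U\propto[\nabla E],\\
k=2:& S=0,& V=0,& U\propto E.
\end{array}
\label{struct}
\end{equation}
These expressions are covariant, so we need only check that they do not vanish on a whole representation with $n\ge K$. If one did, $E$ would be constant, or $\nabla E$ (for $k=0$) or $E$ (for $k=1$) would be a conformal Killing vector. The ten conformal Killing vectors of the hyperboloid span $(\frac12,\frac12)\oplus(1,0)\oplus(0,1)$. In each case, therefore, $n<K$.

The class is tied to the parity of the twist. Since perturbation theory conserves chirality up to mass insertions, the operators are built from $D_\mu$, $G_{\mu\nu}$, chirality conserving quark pairs, chirality flipping pairs times a quark mass, and even powers of masses. We count masses in $d$. In each of these blocks the number of undotted spinor indices equals the dimension modulo 2, and contractions remove indices in pairs. Hence $d\equiv2j_1=n\pm k$ modulo 2. Among the contributing operators, \emph{odd twist means $k=1$ and even twist means $k=0$ or $2$}. The twist--2 operators with $k=2$ are those of gluon transversity \cite{JM2}.

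Under rotations $(j_1,j_2)$ again contains the ranks $k,\dots,n$, so only multipoles $k\le L\le n$ have matrix elements. Since $P/M=\rho e_0-zq/Q$, we may define a potential $\phi(z)$ by
\begin{equation}
\phi\,Y=P^{\alpha_1}\cdots P^{\alpha_k}E_{\alpha_1\dots\alpha_k}/M^k=\rho^kE_{0\dots0}.
\label{pot}
\end{equation}
The condition $\nabla\!\cdot\!E=0$ fixes the other components of $E$ through Eq.~(\ref{div}) or (\ref{divU}). Equations (\ref{grad}), (\ref{sym}) and (\ref{struct}) then give
\begin{align}
k=0:\quad&\sigma=\phi;\qquad v_0=\rho\phi',\quad v_1=\frac\phi\rho;\nonumber\\
&u_0=\frac{\rho^2\phi''}{3}-\frac{\Lambda\phi}{6\rho^2},\quad
u_1=\rho\Big(\frac\phi\rho\Big)',\quad u_2=\frac\phi{\rho^2};\label{k0}\\[1ex]
k=1:\quad&v_0=\frac\phi\rho,\quad v_1=-\frac{(\rho\phi)'}\Lambda;\qquad
u_0=\frac\rho2\Big(\frac\phi\rho\Big)',\quad u_2=-\frac{(\rho\phi)'}{\Lambda\rho},\nonumber\\
&u_1=-\frac1{2\Lambda}\Big\{\rho^2\phi''+z\phi'-\phi-\frac{\Lambda-2}{\rho^2}\phi\Big\};\label{k1}\\[1ex]
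k=2:\quad&u_0=\frac\phi{2\rho^2},\quad u_1=-\frac{(\rho\phi)'}{\Lambda\rho},\quad
u_2=\frac1{\Lambda-2}\Big\{\frac\phi{\rho^2}+\frac{2(\rho^2(\rho\phi)')'}{\Lambda\rho}\Big\}.\label{k2}
\end{align}
We have absorbed the Wilson coefficients into $\phi$, so $\sigma$, $v$ and $u$ each have their own potential.

It remains to find $\phi$. Because $O$ is traceless, (\ref{pot}) is the restriction of a harmonic polynomial of degree $n$. Hence $\phi/\rho^L$ is a polynomial in $z$, and
\begin{equation}
\Box\phi\equiv\rho^2\phi''+3z\phi'+\Lambda\phi/\rho^2=n(n+2)\phi .
\label{box}
\end{equation}
Define $R_Lf=\rho^L\partial_z^L\{e^\eta f/(2\rho)\}$. Then
\begin{equation}
\Box R_L=R_L\,\partial_\eta(\partial_\eta+2).
\label{inter}
\end{equation}
For $L=0$ this follows from $\Box\phi=\rho^{-1}(\partial_\eta^2-1)(\rho\phi)$. For $L>0$ one differentiates the $L=0$ identity $L$ times and uses
\[
\Box(\rho^L\psi)=\rho^L\{\rho^2\psi''+(2L+3)z\psi'+L(L+2)\psi\}.
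\]
The last formula also shows that any polynomial solution $\psi=\phi/\rho^L$ of (\ref{box}) has degree $n-L$, so it is unique up to a factor. By (\ref{inter}) it is $\partial_z^Lp_n$, where
\begin{equation}
p_n(z)=\frac{e^{(n+1)\eta}+(-1)^ne^{-(n+1)\eta}}{2\rho},\qquad
\sum_{n\ge0}t^np_n(z)=\frac1{1-2tz-t^2}.
\end{equation}

We call the set of all operators of a given twist and class a \emph{tower}. For given $K$ and $L$, its contribution to $T$ has the potential $2\sum_nc_n(M/Q)^n\rho^L\partial_z^Lp_n$. Here $c_n$ sums the products of Wilson coefficient and reduced matrix element over all quark, gluon and multiparton operators of spin $n$ in the tower. As in Refs.~\cite{GP,BT1} we assume a moment representation,
\begin{equation}
c_n=\int_{-1}^1dy\,y^{n-1}f(y,Q^2),
\label{mom}
\end{equation}
which is needed only for $n$ above some $n_0$. We take $Q>M$, so that the series converges near $z=0$. Up to polynomial subtractions, which have no discontinuity, its sum is
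\[
2\rho^L\partial_z^L\int_{-1}^1\frac{dy}{y}\,\frac{f(y)}{1-y/x-y^2M^2/Q^2}.
\]
For $z>0$ the denominator vanishes at $y=\xi$, with slope $-r/x$. The coefficients in Eqs.~(\ref{k0})--(\ref{k2}) do not depend on $n$ and are analytic near the real $z$ axis. These equations therefore hold for the sum, for its analytic continuation and for its discontinuity. The structure functions of the tower are given by Eqs.~(\ref{k0})--(\ref{k2}) with
\begin{equation}
\boxed{\;\phi=R_Lf=\rho^L\,\frac{\partial^L\Phi}{\partial z^L},\qquad
\Phi=\frac{x}{r\,\xi}\,f(\xi,Q^2).\;}
\label{master}
\end{equation}
As usual the support is $\xi\le1$, which extends beyond $x=1$. An integral $\int_x$ below runs to the end of the support.

The function $f$ is fixed by a calculation without trace terms, in which $\rho\to z$ and $\xi\to x$. In this limit a tower of class $k$ contributes mainly to helicity flip $k$, while flip $\lambda$ is suppressed by $\gamma^{|\lambda-k|}$. Let $\F(x,Q^2)$ be the massless value of $\sigma$, $v_k$ or $u_k$, at any order in $\alpha_s$. Then
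\begin{equation}
\F=N(\theta)\prod_{j=0}^{L-1}(\theta-j)\,f(x),
\label{massless}
\end{equation}
where $N(\theta)$ is read off from Eqs.~(\ref{k0})--(\ref{k2}):
\[
\begin{array}{c|ccc}
 &k=0&k=1&k=2\\\hline
\sigma&1&&\\
v_k&\theta&-(\theta+1)/\Lambda&\\
u_k&\theta(\theta-1)/3&-(\theta^2-1)/(2\Lambda)&2(\theta+1)(\theta+2)/\{\Lambda(\Lambda-2)\}
\end{array}
\]
Each linear factor is inverted by
\begin{equation}
(\theta-j)^{-1}g=x^{-j}\int_xdy\,y^{j-1}g(y).
\label{inv}
\end{equation}
This determines every mass corrected structure function from the massless ones.

\section{RELATIONS BETWEEN THE STRUCTURE FUNCTIONS}

Eliminating $\phi$ from Eqs.~(\ref{k0})--(\ref{k2}) gives
\begin{align}
k=0:\quad&v_0=\rho(\rho v_1)',\qquad u_1=\rho(\rho u_2)',\nonumber\\
&3u_0=\rho(\rho u_1)'-\tfrac12(\Lambda-2)u_2;\label{r0}\\[1ex]
k=1:\quad&\sigma=0,\qquad \Lambda v_1=-(\rho^2v_0)',\nonumber\\
&\Lambda u_1=-(\rho^2u_0)'+(\Lambda-2)X,\qquad \Lambda u_2=-2u_0-4zX;\label{r1}\\[1ex]
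k=2:\quad&\sigma=v_0=v_1=0,\qquad \Lambda\rho u_1=-2(\rho^3u_0)',\nonumber\\
&(\Lambda-2)\rho u_2=2\rho u_0-2(\rho^3u_1)'.\label{r2}
\end{align}
Here $X=\phi/(2\rho^2)=\rho^{-1}\int_0^zdz\,u_0/\rho$. The relations apply for $L\ge\max(k,1)$. For $L=1$ those in which $u_2$ has a nonzero coefficient are omitted. They contain neither $n$ nor the Wilson coefficients. They therefore hold for every tower of the given class, and for any sum of such towers, to all orders in $\alpha_s$ and $M^2/Q^2$.

\medskip
\noindent\emph{Vector polarization.}
Let $\mathbf s$ be the polarization vector in the rest frame and $Y=-\mathbf s\cdot\boldsymbol\omega$. Contracting the hadronic tensor of Ref.~\cite{BT2} with $e_0$ and $e_a$ gives
\begin{gather}
v_0=g_1-\gamma^2g_2,\qquad v_1=\gamma(g_1+g_2),\qquad \sigma+u_0=rg_5,\nonumber\\
3u_0=\frac{M}{Q}\,\rho\,(r^2g_4-\gamma^2g_3),\qquad u_1=\frac{M}{2Q}\,rg_3 .
\label{dict1}
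\end{gather}
As a check, Eq.~(\ref{master}) gives $g_1=\theta^2\Phi$ for $k=0$ and $g_2=-\frac z2\theta(\theta+1)\Phi$ for $k=1$. These are Eqs.~(2) and (9) of Ref.~\cite{BT1}, with $f=G_1$ and $f=-4(M/Q)\xi H_1$ in the notation used there.

With (\ref{dict1}), Eqs.~(\ref{r0}) become $g_1=\theta(g_1+g_2)$ and $2g_4=(\theta+1)g_3$. Equations (\ref{r1}) become
\[
\theta(z^2g_1-g_2)=-2g_2,\qquad r^2g_4-\gamma^2g_3=6xg_5,\qquad g_4=-\theta(2xg_5).
\]
Class 2 is absent for $L=1$. Writing $\I g=\theta^{-1}g=\int_xdy\,g(y)/y$, we obtain for \emph{every even twist}
\begin{equation}
g_2=-g_1+\I g_1,\qquad g_3=2x\int_x\frac{dy}{y^2}\,g_4(y),
\label{even}
\end{equation}
and for \emph{every odd twist}
\begin{equation}
g_1=\gamma^2(g_2-2\I g_2),\qquad
\gamma^2g_3=(1+\gamma^2)g_4+3\I g_4,\qquad 2xg_5=-\I g_4 .
\label{odd}
\end{equation}
Equations (\ref{odd}) are the three lowest order twist--3 relations of Ref.~\cite{BT1}. They receive no radiative corrections. Equations (\ref{even}) show that operators of twist 4, 6, \dots\ cannot break the WW relation. The Dicus and Callan--Gross relations have no such protection, since they connect the independent coefficients of $K=0$ and $K=2$.

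\medskip
\noindent\emph{Tensor polarization.}
For a spin--one state with polarization vector $\boldsymbol\epsilon$ take $Y=|\boldsymbol\epsilon\cdot\boldsymbol\omega|^2-\frac13$. Contracting the tensor of Ref.~\cite{HJM}, as written in Ref.~\cite{D}, with the frame vectors and solving for the $b_i$ gives
\begin{align}
r^2b_1&=\sigma+u_0+u_2,&
\rho^4b_2&=\frac QM\,z\,\{3z^2u_0+4zu_1+(z^2+2)u_2\},\nonumber\\
b_2-3b_3&=\frac{6Q}M\,zu_2,&
r^2(b_2-3b_4)&=\frac{12Q}M\,(u_1-zu_2).
\label{dict2}
\end{align}
With $\Lambda=6$ and $\phi=\rho^2\psi$, $\psi=\Phi''$, Eqs.~(\ref{k0})--(\ref{k2}) read
\begin{align}
k=0:\quad&u_2=\psi,\qquad u_1=\rho^2\psi'+z\psi,\nonumber\\
&3u_0=\rho^4\psi''+4z\rho^2\psi'+(2z^2-1)\psi;\label{s0}\\
k=1:\quad&2u_0=\rho^2\psi'+z\psi,\qquad 6u_2=-\rho^2\psi'-3z\psi,\nonumber\\
&12u_1=-\rho^4\psi''-5z\rho^2\psi'+3(1-z^2)\psi;\label{s1}\\
k=2:\quad&2u_0=\psi,\qquad 6u_1=-\rho^2\psi'-3z\psi,\nonumber\\
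&12u_2=\rho^4\psi''+8z\rho^2\psi'+6(1+2z^2)\psi.\label{s2}
\end{align}
Put $\chi=(Q/M)z\psi$. For $k=0$ one finds $b_2=\theta(\theta+1)\chi$, $b_2-3b_3=6\chi$ and $b_2-3b_4=12(\theta-1)\chi$. The moments of these equations give Detmold's relations, Eqs.~(36) and (37) of Ref.~\cite{D}, which thus extend to symmetric operators of any twist.

For $k=1$, inserting (\ref{s1}) in (\ref{dict2}) and omitting a common factor $Q/M$ gives
\begin{gather*}
2xb_1=\tfrac13\theta\psi,\qquad b_2=-\tfrac13\theta^2\psi,\\
b_2-3b_3=-z^2(r^2\theta+3)\psi,\qquad b_2-3b_4=-z^2(r^2\theta+3)(\theta-1)\psi .
\end{gather*}
Eliminating $\psi$, we obtain three new relations for twist 3 and every higher odd twist:
\begin{align}
2xb_1&=-\I b_2,\label{b1}\\
\gamma^2(b_2-3b_3)&=3(1+\gamma^2)\,\I b_2+9\,\I^2b_2,\label{b3}\\
\gamma^2(b_2-3b_4)&=3(1+\gamma^2)\,b_2+3(2-\gamma^2)\,\I b_2-9\,\I^2b_2 .\label{b4}
\end{align}

For $k=2$ the same substitution gives
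\begin{align}
12(4xb_1-b_2)&=(\theta+2)(\theta+3)\chi,\nonumber\\
12(b_2-2xb_1)&=\gamma^2(\theta-1)(\theta-2)\chi,\nonumber\\
2(b_2-3b_3)&=\{z^2(\theta+2)(\theta+3)+2(\theta^2+\theta+1)+\gamma^2(\theta-1)(\theta-2)\}\chi,\nonumber\\
b_2-3b_4&=-\{z^2(\theta+2)(\theta+3)+\theta(\theta-1)\}\chi .
\label{gt}
\end{align}
The first line fixes $\chi$ through (\ref{inv}), and the other lines are then three relations. In terms of the massless double helicity flip function $\F$, Eq.~(\ref{massless}) gives
\begin{equation}
f(\xi)=\frac2\xi\int_\xi^1dy\,\Big(1-\frac\xi y\Big)^3\F(y).
\label{fgt}
\end{equation}
Equations (\ref{master}), (\ref{gt}) and (\ref{fgt}) are the complete mass corrections for gluon transversity.

\medskip
\noindent\emph{The tensor sum rule.}
The sum rule of Ref.~\cite{PV}, derived there from a superconvergence assumption, is $\int_0 dx\,(b_2-3b_4)=0$. By (\ref{dict2}),
\[
\int_xdy\,(b_2-3b_4)=\frac{6Q^2}{M^2}\int_0^zdz\,\frac{u_1-zu_2}{\rho^2}.
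\]
For each of Eqs.~(\ref{s0})--(\ref{s2}) the integrand is a total derivative, and
\begin{equation}
\int_xdy\,(b_2-3b_4)=\frac{Q^2}{M^2}\times
\begin{cases}
6\Phi'',&k=0,\\
2\Phi'-\frac12(\rho^2\Phi'''+z\Phi''),&k=1,\\
\Phi-z\Phi'-\frac12\{z\rho^2\Phi'''+(5z^2+1)\Phi''\},&k=2.
\end{cases}
\label{prim}
\end{equation}
Suppose that the massless value of $u_k$ obeys $\F=O(x^{k-2+\epsilon})$ for $x\to0$, with $0<\epsilon<1$. For $k=1$ suppose also that $\int_0^1dx\,\F=0$. Otherwise $f$ contains a term $x^{-1}\ln x$ and (\ref{prim}) diverges. Equations (\ref{massless}) and (\ref{inv}) then give $f=A/x+B+O(x^{k-2+\epsilon})$, with the same bound on the first three $\theta$--derivatives of the remainder. The constants that matter are $A=-6\int_0^1dx\,\F\ln x$ for $k=1$ and $B=-6\int_0^1dx\,\F/x$ for $k=2$. Since $e^\eta/(2\rho)=1+O(z^{-2})$ and $e^{2\eta}/(2\rho)=2z+O(z^{-3})$, the function $\Phi$ has the same expansion. Letting $x\to0$ in (\ref{prim}),
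\begin{equation}
\int_0dx\,(b_2-3b_4)=
\begin{cases}
0,&k=0,\\
-24\,(Q/M)\int_0^1dx\,\F\ln x,&k=1,\\
-6\,(Q/M)^2\int_0^1dx\,\F/x,&k=2.
\end{cases}
\label{sumrule}
\end{equation}
Under these conditions the sum rule holds for symmetric operators of every twist. For a tower of class 1 or 2 it is equivalent to the vanishing of one massless moment, which Lorentz covariance does not require. In all three cases the trace terms drop out of the integral.

\section{SEPARATION OF THE OPERATOR CLASSES}

We now show that any set of structure functions is a unique sum of three parts of the forms (\ref{k0}), (\ref{k1}) and (\ref{k2}). All functions, which may be distributions, are required to vanish for sufficiently large $x$. No condition at small $x$ is needed.

On such functions $R_L$ is invertible. One has $f=2\rho e^{-\eta}\Phi$, with $\Phi=\phi$ for $L=0$ and otherwise
\begin{equation}
\Phi(z)=\int_0^zd\zeta\,\frac{(z-\zeta)^{L-1}}{(L-1)!}\,\frac{\phi(\zeta)}{(1+\zeta^2)^{L/2}}.
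\label{Rinv}
\end{equation}
By (\ref{inter}), the operators $\Box$, $\Box+1$ and $\Box-3$ act on $f$ as $\partial_\eta(\partial_\eta+2)$, $(\partial_\eta+1)^2$ and $(\partial_\eta-1)(\partial_\eta+3)$. As $\partial_\eta=-\xi\partial_\xi$, they are inverted by (\ref{inv}) with $x$ replaced by $\xi$.

The scalar $\sigma$ belongs entirely to class 0. For a vector field define, besides $\mathcal DA$ of Eq.~(\ref{div}),
\[
\mathcal CA=\Lambda\{a_0/\rho-(\rho a_1)'\}.
\]
On the vector of Eq.~(\ref{k0}) one finds $(\mathcal D,\mathcal C)=(\Box\phi,0)$. On that of Eq.~(\ref{k1}) one finds $(0,(\Box+1)\phi)$. The potentials $\phi_k$ of the two parts of $V$ must therefore satisfy
\begin{equation}
\Box\phi_0=\mathcal DV,\qquad(\Box+1)\phi_1=\mathcal CV,
\label{projV}
\end{equation}
which proves uniqueness. Conversely, solve the first equation and subtract $\nabla(\phi_0Y)$ from $V$. The remainder has $\mathcal D=0$, so it has the form (\ref{k1}) for $L\ge1$ and vanishes for $L=0$.

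For $U$, insert Eqs.~(\ref{k0})--(\ref{k2}) in (\ref{divU}). For $k=0$ the divergence is a vector of class 0 with potential $-\frac23(\Box-3)\phi$. For $k=1$ it is a vector of class 1 with potential $-\frac12(\Box-3)\phi$. For $k=2$ it vanishes. Applying (\ref{projV}) to $\nabla\!\cdot\!U$ gives
\begin{equation}
\Box(\Box-3)\phi_0=-\tfrac32\,\mathcal D(\nabla\!\cdot\!U),\qquad
(\Box+1)(\Box-3)\phi_1=-2\,\mathcal C(\nabla\!\cdot\!U).
\label{projU}
\end{equation}
These equations have unique solutions. After the two corresponding parts are subtracted from $U$, the remainder has no divergence. For $L\ge2$ it has the form (\ref{k2}), with $\phi_2$ equal to $2\rho^2$ times its component $u_0$. For $L\le1$ it vanishes, since (\ref{divU}) is then a homogeneous first order system with zero initial data. This completes the proof.

The same construction shows that Eqs.~(\ref{r0})--(\ref{r2}) are complete. Each of their solutions is generated by a potential, each potential comes from a function $f$, and covariance places no condition on the $c_n$. If the given structure functions are a sum of towers, uniqueness implies that the three parts are the sums over the towers of each class. The $\xi$--moments of $R_L^{-1}\phi_k$ extend the Nachtmann moments of Refs.~\cite{N,W,MU} to all $K$, $k$ and $L$.

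For $g_1$ and $g_2$ the separation reduces to a single integral. Let
\[
\Delta=g_1+g_2-\I g_1
\]
be the violation of the WW relation by the full structure functions. By (\ref{even}) only odd twists contribute to $\Delta$. Let $w$ be the odd--twist part of $v_0$. Equations (\ref{r1}) and (\ref{dict1}) give $g_1^{\rm odd}=-\frac12\theta w$ and $(g_1+g_2)^{\rm odd}=-\frac12\theta(\rho^2w)$. Hence $r\Delta=-\frac12\theta(\rho^3w/z)$, and $w=-2\gamma^2G$ with
\begin{equation}
G(x)=\frac1{(1+\gamma^2)^{3/2}}\int_x\frac{dy}y\,\sqrt{1+\frac{4M^2y^2}{Q^2}}\;\Delta(y).
\end{equation}
Since $g_2^{\rm odd}=z^2(g_1^{\rm odd}-w)=\theta G$, we arrive at
\begin{equation}
g_2^{\rm odd}=\frac{\Delta+3\gamma^2G}{1+\gamma^2},\qquad
g_1^{\rm odd}=\gamma^2\big(g_2^{\rm odd}-2G\big).
\label{g2odd}
\end{equation}
These formulae require the structure functions only at one $Q^2$ and at $y\ge x$. All even twists, including twist 4, cancel in them. For $M\to0$ they reduce to the usual identification of $\Delta$ with the twist--3 part of $g_2$.

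\section{CONCLUSION}

Within the operator product expansion, and with the moment representation (\ref{mom}), the target mass corrections to all deep inelastic structure functions are given by Eqs.~(\ref{k0})--(\ref{k2}) and (\ref{master}). The result covers any target spin, any twist and all orders in the coupling constant. It contains the twist--2 and twist--3 nucleon results of Refs.~\cite{BT1,BT2} and the twist--2 spin--one results of Ref.~\cite{D} as special cases.

The relations between the structure functions depend only on the class of the operators and the multipole, and Eqs.~(\ref{r0})--(\ref{r2}) exhaust those implied by Lorentz covariance. In particular the three Bl\"umlein--Tkabladze relations are exact for all odd twists. Their spin--one counterparts are Eqs.~(\ref{b1})--(\ref{b4}), and the relations for gluon transversity are Eqs.~(\ref{gt}). The classes can be separated at finite mass by Eqs.~(\ref{projV}), (\ref{projU}) and (\ref{g2odd}).

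Two questions are not settled by these arguments. A single tower still extends beyond $x=1$, as in Refs.~\cite{GP,BT1}. Whether the moments in Eq.~(\ref{sumrule}) vanish in QCD, or cancel between towers, depends on the dynamics.

\end{document}
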